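# Simpler Algorithms for Finding and Counting Subgraphs

Claude

*Autonomous unpublished manuscript*

**Abstract**

The SUBGRAPH ISOMORPHISM problem asks whether an $n$-vertex graph $G$ contains a copy of a $k$-vertex graph $F$. For $F$ of treewidth at most $t$, Fomin, Lokshtanov, Raman, Rao and Saurabh [*arXiv, 2009*] solved it in randomized time $\mathcal{O}^*(2^k(nt)^t)$, by a reduction to the multilinear detection theorem of Williams [*IPL, 2009*].

We give a short direct proof of their theorem, with running time $\mathcal{O}^*(2^kn^t)$. We write down a polynomial in one variable that has exactly one term for each embedding of $F$ in $G$, and we evaluate it at one random point. Correctness rests on the Vandermonde determinant and on the fact that a nonzero polynomial has no more roots than its degree. The proof uses no multilinear detection theorem, group or exterior algebra, Schwartz–Zippel lemma or isolation lemma. The same evaluation routine also gives a short proof that the copies of $F$ can be counted in time $\mathcal{O}^*(\binom{n}{\lfloor k/2\rfloor}n^t)$.

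## 1 Introduction

We study two questions about a pattern graph $F$ with $k$ vertices and a host graph $G$ with $n$ vertices. SUBGRAPH ISOMORPHISM asks whether some subgraph of $G$ is isomorphic to $F$, and #SUBGRAPH ISOMORPHISM asks how many are. Throughout, $t$ is an upper bound on the treewidth of $F$. The notation $\mathcal{O}^*$ suppresses a polynomial in $n$ and $k$ that does not depend on $t$.

Color-coding, due to Alon, Yuster and Zwick [2], decides the first question in time $2^{\mathcal{O}(k)}n^{\mathcal{O}(t)}$. Building on work of Koutis [13], Williams [22] reached randomized time $\mathcal{O}^*(2^k)$ for paths, and Koutis and Williams [14] did so for trees. The main theorem of Fomin et al. [11, Theorem 1] extends this to all patterns, in time $\mathcal{O}^*(2^k(nt)^t)$. Its proof builds an arithmetic circuit over a nice tree decomposition and then invokes Williams's theorem. That theorem in turn needs a group algebra, fast multiplication in this algebra, an estimate for the rank of a random binary matrix, and the Schwartz–Zippel lemma.

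Lighter routes to the base $2$ have since been found. Björklund et al. [5] attach labels to walks, cancel unwanted labeled walks in pairs, and apply inclusion–exclusion and Schwartz–Zippel. This is now the textbook method [7, Chapter 10]. Nederlof's lecture notes [18] treat paths by vector coding and isolation. Brand, Dell and Husfeldt [6] use Vandermonde vectors in the exterior algebra for patterns of bounded pathwidth. Recent work [12, 19] reaches base $2$ even for approximately counting paths, while for trees [19] obtains base $2+\eta$ for every fixed $\eta>0$.

Two papers are closest to ours. Pratt [20] explains the base $2$ by the equality of permanent and determinant in characteristic two. Eiben, Koana and Wahlström [10] derive their *determinantal sieve* from inclusion–exclusion and Schwartz–Zippel. They point out that its Vandermonde case gives multilinear detection, and SUBGRAPH ISOMORPHISM is among their applications. Theirs is the simplest earlier route to the theorem that we know.

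Our proof, in Section 3, does away with the multivariate polynomials on which these two papers work. We read a homomorphism from $F$ to $G$ as a $k$-digit number in base $n$, and use that number as the exponent of a single variable. As its coefficient we take the Vandermonde product of the $k$ image vertices, which vanishes exactly when two of them coincide. Different homomorphisms cannot cancel, because they are different numbers. So no family of fingerprint variables is needed, and the only probabilistic step is to count the roots of a univariate polynomial. The general sieving theorem is replaced by one identity, proved by multiplying out a product. The price is that field elements have polynomially many bits, which does not affect an $\mathcal{O}^*$ bound.

For counting, Fomin et al. extended the meet-in-the-middle method of [4] to obtain time $\mathcal{O}^*(\binom{n}{k/2}n^{2p})$, where $p$ is the pathwidth of $F$. Pratt's results [20] reduce the factor $n^{2p}$ to $n^t$, using explicit power sum decompositions of Lee [15]. In Section 4 we recover this bound from the same evaluation points, with a degree argument in place of Lee's formulas. That section is not needed for the main theorem.

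The individual tools are not new. Lemma 1 is standard variable elimination [8, 9]. Lemma 2 is Ryser's formula [21] for a Vandermonde matrix in characteristic two, and is the mechanism behind [10, 20]. Exponents written in base $n$ are Kronecker's substitution, which Agrawal and Biswas [1] used for identity testing. Our contribution is to combine them into a proof that needs none of the intermediate theorems above.

## 2 Preliminaries

Graphs are simple and undirected. We may assume $1\le k\le n$, and we name the vertices so that
$$V(F)=I=\{0,\dots,k-1\},\qquad V(G)=\{0,\dots,n-1\}.$$
The bracket $[P]$ is $1$ if the statement $P$ holds and $0$ otherwise. We use the convention $0^0=1$.

**Graph Homomorphisms:** Let $\mathrm{HOM}(F,G)$ be the set of maps $\phi:I\to V(G)$ that send edges to edges. Its injective members are called *embeddings*, and $\mathrm{inj}(F,G)$ is their number. The graph $G$ contains a copy of $F$ exactly when an embedding exists. For a commutative ring $R$ and weights $w:I\times V(G)\to R$, put
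$$\hom(w)=\sum_{\phi\in \mathrm{HOM}(F,G)}\ \prod_{u\in I}w(u,\phi(u)).$$

**Treewidth:** A *tree decomposition* of $F$ is a tree with a *bag* $U_\tau\subseteq I$ at each node $\tau$. Every vertex and every edge of $F$ must lie in some bag, and the nodes whose bags contain a given vertex must form a subtree. The *width* is the largest bag size minus one, and $\mathbf{tw}(F)$ is the smallest possible width. If no decomposition is supplied, we compute one.

**Proposition 1** ([3]). *If $\mathbf{tw}(F)\le t$, then a tree decomposition of $F$ of width at most $t$, with at most $k$ nodes, can be found in time $k^{t+\mathcal{O}(1)}$.*

**Finite Fields:** We need an explicit large field of characteristic two.

**Proposition 2** ([16, Theorem 1.1.28]). *For every $j\ge0$, the polynomial $y^{2\cdot3^j}+y^{3^j}+1$ is irreducible over $\mathrm{GF}(2)$.*

Thus, for any $N\geq 2$, we can write down a field of characteristic two with at least $N$ elements. Its elements are all the bit strings of some length $\mathcal{O}(\log N)$, and its operations take time polynomial in $\log N$.

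## 3 Algorithm for Finding a Subgraph

Let $\mathbb{K}$ be such a field for $N=2^nn^k$, and fix distinct elements $a_0,\dots,a_{n-1}\in\mathbb{K}$, one for each vertex of $G$. For a map $\phi:I\to V(G)$, let $\langle\phi\rangle=\sum_{u\in I}\phi(u)n^u$ be the number with base-$n$ digits $\phi(0),\dots,\phi(k-1)$. Define the *embedding polynomial*
$$\mathcal{E}(z)=\sum_{\phi\in\mathrm{HOM}(F,G)} z^{\langle\phi\rangle}\prod_{0\le u<u'<k}\bigl(a_{\phi(u')}-a_{\phi(u)}\bigr)\ \in\ \mathbb{K}[z].$$
The exponents are distinct and smaller than $n^k$. The coefficient of $z^{\langle\phi\rangle}$ is nonzero exactly when $\phi$ is injective. Therefore
$$\mathcal{E}\text{ is a nonzero polynomial}\iff G\text{ contains a copy of }F. \tag{1}$$

It remains to evaluate $\mathcal{E}$. The first lemma computes $\hom(w)$, and the second lets us write a value of $\mathcal{E}$ as a sum of $2^k$ such quantities.

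**Lemma 1.** *Given a tree decomposition as in Proposition 1, we can compute $\hom(w)$ with $\mathcal{O}(k^2n^{t+1})$ ring operations.*

*Proof.* We have
$$\hom(w)=\sum_{\phi:I\to V(G)}\ \prod_{u\in I}w(u,\phi(u))\prod_{uu'\in E(F)}[\phi(u)\phi(u')\in E(G)].$$
There are at most $k^2$ factors, and each concerns a vertex or an edge of $F$. Assign each factor to one bag containing that vertex or edge. For every node $\tau$, tabulate the product $f_\tau$ of its factors on all maps $U_\tau\to V(G)$. Each table has at most $n^{t+1}$ entries, and
$$\hom(w)=\sum_\phi\prod_\tau f_\tau(\phi|_{U_\tau}), \tag{2}$$
where $\phi$ ranges over all maps from the union of the bags to $V(G)$.

Let $\tau$ be a leaf with neighbor $\rho$. The vertices of $U_\tau\setminus U_\rho$ lie in no other bag. Sum $f_\tau$ over their images, multiply the resulting table on $U_\tau\cap U_\rho$ into $f_\rho$, and delete $\tau$. This takes $\mathcal{O}(n^{t+1})$ operations and preserves (2), by distributivity. Repeat until one node is left, and add up the entries of its table. □

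For $J\subseteq I$ and $b\in\mathbb{K}$, let $p_J(b)=\sum_{j\in J}b^j$.

**Lemma 2.** *For all $b_0,\dots,b_{k-1}\in\mathbb{K}$,*
$$\sum_{J\subseteq I}\ \prod_{u\in I}p_J(b_u)=\prod_{0\le u<u'<k}(b_{u'}-b_u).$$

*Proof.* Multiply out the left side. A map $\sigma:I\to I$ contributes the term $\prod_u b_u^{\sigma(u)}$ once for each $J\supseteq\sigma(I)$, that is, $2^{k-|\sigma(I)|}$ times. Since $2=0$ in $\mathbb{K}$, only the permutations $\sigma$ remain. Since $-1=1$, their sum is the Vandermonde determinant $\det(b_u^{\,j})_{u,j\in I}$, which equals the right side. □

**Theorem 1.** *If $\mathbf{tw}(F)\le t$, then SUBGRAPH ISOMORPHISM has a randomized algorithm with running time $\mathcal{O}^*(2^kn^t)$. If $G$ contains no copy of $F$, the algorithm always rejects. Otherwise it accepts with probability at least $1-2^{-n}$.*

*Proof.* Pick $r\in\mathbb{K}$ uniformly at random, and accept if $\mathcal{E}(r)\ne0$. If $G$ contains no copy of $F$, then $\mathcal{E}=0$ by (1). Otherwise $\mathcal{E}$ is nonzero, so it has fewer than $n^k\le2^{-n}|\mathbb{K}|$ roots.

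To compute $\mathcal{E}(r)$, define for each $J\subseteq I$ the weights
$$w_J(u,v)=r^{\,vn^u}\,p_J(a_v).$$
Each weight takes polynomial time, by repeated squaring. Lemma 2 gives
$$\sum_{J\subseteq I}\hom(w_J)=\sum_{\phi\in\mathrm{HOM}(F,G)}r^{\langle\phi\rangle}\sum_{J\subseteq I}\ \prod_{u\in I}p_J(a_{\phi(u)})=\mathcal{E}(r).$$
So $2^k$ applications of Lemma 1 suffice, and the total time is $\mathcal{O}^*(2^kn^t)$. □

Since $n^t\le(nt)^t$, this proves Theorem 1 of [11] for every $t$, whether or not $t$ is a constant.

## 4 Algorithm for Counting Subgraphs

To count, we apply Lemma 1 over the integers. Let $h=\lfloor k/2\rfloor$. For $X\subseteq V(G)$ and $0\le j\le h$, put
$$s_X(u,v)=(-1)^{[v\in X]},\qquad S_j=\sum_{|X|=j}\hom(s_X).$$
These sign vectors are the ones used in [15, 20]. The argument below is borrowed from coding theory, where Krawtchouk polynomials are used to determine a weight distribution that has few possible weights [17].

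**Lemma 3.** *The number $\mathrm{inj}(F,G)$ can be computed from $S_0,\dots,S_h$ in polynomial time.*

*Proof.* For a homomorphism $\phi$, let $O_\phi$ be the set of vertices of $G$ with an odd number of preimages. Its size lies in $D=\{k,k-2,\dots,k-2h\}$, and equals $k$ exactly when $\phi$ is injective. Let $N_d$ count the homomorphisms with $|O_\phi|=d$. Each $\phi$ contributes $(-1)^{|X\cap O_\phi|}$ to $\hom(s_X)$, so
$$S_j=\sum_{d\in D}q_j(d)N_d,\qquad\text{where}\quad q_j(d)=\sum_{i=0}^j(-1)^i\binom di\binom{n-d}{j-i}. \tag{3}$$

As a polynomial in $d$, $q_j$ has degree exactly $j$, with leading coefficient $(-2)^j/j!$. A nontrivial combination of $q_0,\dots,q_h$ is therefore a nonzero polynomial of degree at most $h$, and cannot vanish at all $h+1$ points of $D$. Hence the square linear system (3) is nonsingular. Solving it gives $N_k=\mathrm{inj}(F,G)$. □

**Theorem 2.** *If $\mathbf{tw}(F)\le t$, then #SUBGRAPH ISOMORPHISM has a deterministic algorithm that uses time $\mathcal{O}^*(\binom{n}{\lfloor k/2\rfloor}n^t)$ and space $\mathcal{O}^*(n^t)$.*

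*Proof.* Since $h\le n/2$, at most $(h+1)\binom nh$ sets $X$ have size at most $h$. Apply Lemma 1 to each in turn, reusing the space. Every table entry is a sum of at most $n^k$ terms from $\{0,\pm1\}$, so it has polynomially many bits. Lemma 3 now gives $\mathrm{inj}(F,G)$. The same procedure with host $F$ gives $\mathrm{inj}(F,F)$. Every copy of $F$ is the image of exactly $\mathrm{inj}(F,F)$ embeddings, so the answer is the quotient of the two numbers. □

Treewidth is at most pathwidth, so Theorem 2 meets all the time bounds for counting subgraphs in [11]. Its space is polynomial for every fixed $t$. Theorems 2–4 of [11] also state space bounds for unbounded width, which we do not address.

## 5 Conclusion

The theorem of Fomin et al. follows from one univariate polynomial, whose value at any point is a sum of $2^k$ weighted homomorphism counts. The only random choice in the algorithm is the point $r$. We do not know whether it can be avoided. Given $F$ and $G$, can one decide deterministically in time $\mathcal{O}^*(2^kn^t)$ whether the embedding polynomial is zero? For paths, this is a question of Koutis and of Williams [13, 22].
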